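\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{eucal}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\{\, #1\,\}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RG}{\R_{\mathcal G}}
\newcommand{\Ran}{\R_{\mathrm{an}}}

\begin{document}

\title[Definability of canonical products]
{A short proof of the definability of some canonical products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W_s$ be the canonical product with zeros $-n^s$ ($n>0$), restricted to the positive real line, and let $\RG$ be the real field with multisummable series.
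Miller and Speissegger proved that if $1<s<2$, then $W_s'/W_s$ is definable in $(\RG,x^s)$ and $W_s$ is definable in $(\RG,e^x)$.
We derive this from the Residue Theorem and the definition of $\RG$, without Borel--Laplace theory.
The argument also settles the case $0<s<1$, which they left open.
\end{abstract}

\keywords{o-minimal, Weierstrass product, Abel--Plana formula, multisummable series}

\maketitle

\section{Introduction}

This note concerns the definability of a classical family of entire functions in o-minimal expansions of the real field.
Definability is always with real parameters; see van den Dries and Miller~\cite{geocat} for background.
We write $\N=\{0,1,2,\dots\}$, and $f{\restriction}X$ for the restriction of $f$ to $X$.

The structure $\RG$ was introduced by van den Dries and Speissegger~\cite{multisummable}, who showed that both $\RG$ and $(\RG,e^x)$ are o-minimal.
It expands $\Ran$, so it defines the restriction of a real analytic function to any compact interval in its domain.
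Our proofs need only this fact and the definition of the unary primitives of $\RG$, which we recall in Section~\ref{proofs}.

For $s>0$, consider the entire function
\[
W_s(z)=\prod_{n>0}\left(1+\frac{z}{n^s}\right)
\exp\Biggl(\sum_{j=1}^{\lfloor 1/s\rfloor}\frac{(-z)^j}{jn^{js}}\Biggr).
\]
The exponential factors equal $1$ when $s>1$.
In statements about definability, $W_s$ and $W_s'/W_s$ stand for their restrictions to $(0,\infty)$.
Our purpose is to give a simple proof of the following result of Miller and Speissegger~\cite[Theorem~1.2]{ms}.

\begin{theorem}\label{main}
Let $1<s<2$.
Then $W_s'/W_s$ is definable in $(\RG,x^s)$, and $W_s$ is definable in $(\RG,e^x)$.
\end{theorem}

As was known to Barnes~\cite{barnes}, $\log W_s$ is an elementary function plus a remainder that has an asymptotic expansion in powers of $1/x$.
The problem is to define this remainder in $\RG$ for large $x$.
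The proof in~\cite{ms}, which is the only one we know of, first computes $W_s'/W_s$ by Poisson summation and contour integration.
(It is remarked there that a variant of the Abel--Plana formula could be used for this step.)
The remainder is then expressed through the Laplace transform of order $1/s$ of an auxiliary series of functions.
Finally, two results from Balser~\cite{balser} and Stirling's formula give Gevrey bounds for all of its derivatives.

We work with $\log W_s$ itself, and apply the Abel--Plana argument in a \emph{thin wedge} about the positive real axis instead of the right half-plane.
The resulting integral for the remainder already converges in a large enough sector.
When it is cut into pieces of unit length, it becomes a series of exactly the kind by which the primitives of $\RG$ are defined, as a single estimate of the integrand shows.
Thus no integral transforms, asymptotic expansions or bounds on higher derivatives are needed.

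The ingredients are not new.
Summation by residues, with various contours, is classical (see Lindel\"of~\cite{lindelof}), and for $s=1$ our integral is a form of Binet's second integral for $\log\Gamma$.
The description of multisummable functions by series is due to Tougeron~\cite{tougeron}, and cutting up an integral of Laplace type is a familiar way to produce such series.
A power substitution, and the final passage from the remainder to $W_s$, occur already in~\cite{ms}.
The contribution here is to combine these so that summability theory is bypassed.
By contrast, in the recent applications of $\RG$ in~\cite{grv} and~\cite[Example~9]{ps}, membership in $\RG$ is obtained from Borel summability.

The integral and its estimate are valid for all $s\in(0,2)$.
With one more paragraph of calculus we obtain the case $0<s<1$, which is left open in~\cite{ms}.

\begin{theorem}\label{small}
Let $0<s\leq 1$.
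Then $W_s$ is definable in $(\RG,e^x)$.
If $1/s\notin\N$, then $W_s'/W_s$ is definable in $(\RG,x^s)$.
\end{theorem}

\begin{cor}
The structure $\bigl(\RG,(W_s)_{0<s\leq 2}\bigr)$ is o-minimal.
\end{cor}

\begin{proof}
We have $W_2(x)=\sinh(\pi\sqrt x)/(\pi\sqrt x)$.
So, by Theorems~\ref{main} and~\ref{small}, all of these functions are definable in the o-minimal structure $(\RG,e^x)$.
\end{proof}

\section{Proofs}\label{proofs}

Arguments, logarithms and powers take their principal values.
We begin with the part of the definition of $\RG$ that we need.
It is the case of one variable and one exponent $k$ of the definition in~\cite[\S2]{multisummable}, which is restated in~\cite[Definitions~8 and~11]{ps}.

\begin{defn}
Let $k\geq 1$, $R>1$ and $\pi/2<\varphi<\pi$.
For $p\in\N$, let $S_p\subseteq\C$ be the union of a disc and a sector:
\[
S_p=\set{z: \abs{z}<R(p+1)^{-1/k}}\cup
\set{z: 0<\abs{z}<R,\ \abs{\arg z}<\varphi/k}.
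\]
Let $f_p\colon S_p\to\C$ be holomorphic functions such that
\begin{equation}\label{tougeron}
\sum_{p\in\N}r^p\sup_{S_p}\abs{f_p}<\infty\quad\text{for some $r>1$.}
\end{equation}
If $f=\sum_p f_p$ is real on $[0,1]$, then $f{\restriction}[0,1]$, extended by $0$, is one of the \emph{primitive functions} of $\RG$.
\end{defn}

Fix $s\in(0,2)$.
Because $s<2$, we can choose $\theta\in(0,\pi/2)$ so small that
\[
\alpha:=s(\pi/2+2\theta)<\pi.
\]
In particular $s\theta<\pi/2$, so $\operatorname{Re}t^s>0$ on the wedge $V=\set{t\neq 0:\abs{\arg t}\leq\theta}$.
Let $L_\pm$ be the rays $\arg t=\pm\theta$, oriented away from $0$.
Put $K(t)=1/(e^{-2\pi it}-1)$ and $c=2\pi\sin\theta$.
Then
\begin{equation}\label{kernel}
\abs{K(\pm t)}\leq\frac{1}{e^{c\abs{t}}-1}\quad\text{for $t\in L_\pm$.}
\end{equation}
For $x>0$, put
\[
\Phi(x)=\sum_\pm\int_{L_\pm}\log(1+t^s/x)K(\pm t)\,dt.
\]
On $V$ we have $\abs{\log(1+t^s/x)}\leq\abs{t}^s/x$, so both integrals converge absolutely.
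They are complex conjugates, so $\Phi$ is real.

\begin{proposition}\label{plana}
Let $x>0$ and $g(t)=\log(1+t^s/x)$.
Then
\[
\Phi(x)=\lim_{N\to\infty}\Biggl(\sum_{n=1}^N g(n)-\int_0^{N+1/2}g(t)\,dt\Biggr).
\]
\end{proposition}

\begin{proof}
Put $T=N+1/2$ and $Y=T\tan\theta$.
Let $C_\pm$ be the polygonal path from $0$ to $T\pm iY$ to $T$.
The function $g$ is holomorphic on a neighborhood of $V$, and $K$ has a simple pole with residue $-1/(2\pi i)$ at each integer.
The Residue Theorem, applied to the triangle bounded by $C_+$ and $C_-$, gives
\[
\sum_{n=1}^N g(n)=\int_{C_+}g(t)K(t)\,dt-\int_{C_-}g(t)K(t)\,dt.
\]
(Near the vertex $0$ we have $gK=O(\abs{t}^{s-1})$, so an arc of radius $\epsilon$ that cuts off this vertex contributes $O(\epsilon^s)$.)
Now $-K(t)=1+K(-t)$, and $\int_{C_-}g=\int_0^Tg$ by Cauchy's Theorem.
Hence
\[
\sum_{n=1}^N g(n)-\int_0^Tg(t)\,dt=\sum_\pm\int_{C_\pm}g(t)K(\pm t)\,dt.
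\]
As $N\to\infty$, the contribution of the two slanted segments tends to $\Phi(x)$.
On the vertical segments $t=T\pm iy$ we have $K(\pm t)=-1/(e^{2\pi y}+1)$, so together they contribute
\[
i\int_0^Y\frac{g(T+iy)-g(T-iy)}{e^{2\pi y}+1}\,dy.
\]
Since $\abs{g'(t)}=s\abs{t}^{s-1}/\abs{x+t^s}\leq s/\abs{t}$ on $V$, the numerator has modulus at most $2sy/T$.
So this contribution is $O(1/T)$.
\end{proof}

\begin{proposition}\label{definable}
$\RG$ defines $\Phi{\restriction}[8,\infty)$.
\end{proposition}

\begin{proof}
In the definition above, take $k=2/s$, $R=2$ and $\varphi=\pi/2+\theta$.
For $p\in\N$ and $z\in S_p$, put
\[
f_p(z)=\sum_\pm\int_{pe^{\pm i\theta}}^{(p+1)e^{\pm i\theta}}
\log(1+z^2t^s/8)K(\pm t)\,dt,
\]
where the integrals are taken along $L_\pm$.
Consider $w=z^2t^s/8$, with $z\in S_p$ and $t$ on either path of integration.
If $z$ is in the disc, then $\abs{z}^2<4(p+1)^{-s}$, so $\abs{w}<1/2$.
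If $z$ is in the sector, then $\abs{\arg w}<s\varphi+s\theta=\alpha$.
In both cases $w$ lies in
\[
\Omega=\set{w:\abs{w}<1/2}\cup\set{w\neq0:\abs{\arg w}<\alpha}.
\]
This set is star-shaped about $0$ and, since $\alpha<\pi$, has distance $\delta>0$ from $-1$.
So $\log(1+w)=\int_0^w dv/(1+v)$ is holomorphic on $\Omega$, with modulus at most $\abs{w}/\delta$.
For our $w$, this is at most $\abs{t}^s/(2\delta)$.
By~\eqref{kernel}, each $f_p$ is therefore holomorphic on $S_p$, and with $r=e^{c/2}$,
\[
\sum_{p\in\N}r^p\sup_{S_p}\abs{f_p}
\leq\sum_{p\in\N}\frac{r^p}{\delta}\int_p^{p+1}\frac{u^s\,du}{e^{cu}-1}
\leq\frac1\delta\int_0^\infty\frac{u^se^{cu/2}}{e^{cu}-1}\,du<\infty.
\]
Thus \eqref{tougeron} holds.
The sum $f=\sum_pf_p$ satisfies $f(0)=0$ and $f(z)=\Phi(8/z^2)$ for $0<z\leq1$, so it is real on $[0,1]$.
Hence $f{\restriction}[0,1]$ is a primitive of $\RG$, and $\Phi(x)=f(\sqrt{8/x})$ for $x\geq8$.
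\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $x,t>0$ we have
\[
\log(1+t^s/x)=\log(1+x/t^s)+s\log t-\log x.
\]
So Proposition~\ref{plana} says that, for each $x>0$ and with $T=N+1/2$,
\begin{equation}\label{limit}
\Phi(x)-\frac{\log x}{2}=\lim_{N\to\infty}
\Biggl(\sum_{n=1}^N\log\Bigl(1+\frac{x}{n^s}\Bigr)
-\int_0^T\log\Bigl(1+\frac{x}{t^s}\Bigr)\,dt+b_N\Biggr),
\end{equation}
where $b_N=s\log N!-s\int_0^T\log t\,dt$ does not depend on $x$.

Now let $1<s<2$.
The sum in~\eqref{limit} tends to $\log W_s(x)$.
By the substitution $t=x^{1/s}u$, the integral tends to $ax^{1/s}$, where $a=\int_0^\infty\log(1+u^{-s})\,du<\infty$.
It follows that $b_N$ also has a finite limit $b$, and
\begin{equation}\label{formula}
\log W_s(x)=ax^{1/s}-\frac{\log x}{2}-b+\Phi(x)\quad\text{for $x>0$.}
\end{equation}
By Proposition~\ref{definable}, $(\RG,e^x)$ defines $W_s{\restriction}(8,\infty)$.
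By~\eqref{formula}, $\Phi$ is differentiable and
\[
\frac{W_s'}{W_s}(x)=\frac{a}{s}x^{1/s-1}-\frac{1}{2x}+\Phi'(x).
\]
Derivatives of definable functions are definable, and $x^{1/s}$ is the inverse of $x^s$.
So $(\RG,x^s)$ defines $(W_s'/W_s){\restriction}(8,\infty)$.
Finally, $W_s$ and $W_s'/W_s$ are analytic on a neighborhood of $[0,8]$, so their restrictions to $(0,8]$ are definable in $\RG$.
\end{proof}

When $s\leq1$, the sum and the integral in~\eqref{limit} diverge, but only by polynomials in $x$ of bounded degree.

\begin{proof}[Proof of Theorem~\ref{small}]
Put $m=\lfloor1/s\rfloor$.
As $u\to\infty$,
\[
\log(1+u^{-s})=\sum_{j=1}^m\frac{(-1)^{j-1}}{j}u^{-js}+O(u^{-(m+1)s}),
\]
and $(m+1)s>1$.
Hence there are real numbers $a$, $a_j$ and $\lambda$, with $\lambda=0$ unless $1/s=m$, such that
\[
\int_0^U\log(1+u^{-s})\,du=a+\lambda\log U+\sum_{1\leq j<1/s}a_jU^{1-js}+o(1)
\]
as $U\to\infty$.
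Put $U=Tx^{-1/s}$ and multiply by $x^{1/s}$.
For each fixed $x>0$, this shows that the integral in~\eqref{limit} equals
\[
\Bigl(a-\frac{\lambda}{s}\log x\Bigr)x^{1/s}
+\lambda x^m\log T+\sum_{1\leq j<1/s}a_jT^{1-js}x^j+o(1).
\]
By the definition of $W_s$, the sum in~\eqref{limit} equals
\[
\log W_s(x)-\sum_{j=1}^m\frac{(-x)^j}{j}\sum_{n=1}^Nn^{-js}+o(1).
\]
Therefore, by~\eqref{limit}, the function
\[
P(x):=\log W_s(x)-\Bigl(a-\frac{\lambda}{s}\log x\Bigr)x^{1/s}+\frac{\log x}{2}-\Phi(x)
\]
is a pointwise limit on $(0,\infty)$ of polynomials of degree at most $m$.
By Lagrange interpolation, $P$ is itself a polynomial.
We conclude as in the proof of Theorem~\ref{main}, using this identity in place of~\eqref{formula}, and noting for the second assertion that $\lambda=0$ if $1/s\notin\N$.
\end{proof}

\section*{Concluding remarks}

In~\cite{ms}, unary primitives of $\RG$ are recognized by Gevrey bounds on a sector, as in~\cite[pp.~514--515]{multisummable}.
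We have not concealed any work by using series instead, because those bounds follow directly from~\eqref{tougeron}.
Indeed, let $S$ be the sector obtained by slightly decreasing $R$ and $\varphi$.
There is $\epsilon>0$ such that, for all $p\in\N$ and $z\in S$, the disc of radius $\epsilon(p+1)^{-1/k}$ about $z$ lies in $S_p$.
(Use the disc part of $S_p$ if $\abs{z}\leq R(p+1)^{-1/k}/2$, and the sector part otherwise.)
Cauchy's inequality and the bound $(p+1)^n\leq n!\,(k\log r)^{-n}r^{k(p+1)}$ give, for $z\in S$ and $n\in\N$,
\[
\frac{\lvert f^{(n)}(z)\rvert}{n!}
\leq\epsilon^{-n}\sum_{p\in\N}(p+1)^{n/k}\sup_{S_p}\abs{f_p}
\leq AB^n(n!)^{1/k},
\]
with $A$ and $B$ independent of $n$ and $z$.
The same estimate shows that $\sum_pf_p^{(n)}$ converges uniformly on $S$, so $f^{(n)}$ has a limit at $0$.

The hypothesis $s<2$ is what allows the choice of $\theta$.
Some such restriction is necessary: if $s>2$, then $(\RG,W_s'/W_s)$ defines $\Z$ by~\cite[Theorem~1.4]{ms}.
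The intermediate results of~\cite{ms} also cover $s>2$, as they must for that theorem, and we have not reproved them in that range.

Miller and Speissegger conjectured that the expansion of $\Ran$ by all $W_s$ with $s\notin\{4,6,8,\dots\}$ is o-minimal.
Our corollary confirms this for the subfamily $0<s\leq2$.
They also suspected that, for $0<s<1$ with $0<\cos(\pi/s)<1$, the function $(xW_s'/W_s)'$ should define $\Z$ over some polynomially bounded o-minimal expansion $\mathfrak R$ of $\RG$.
This does not happen, since $(\mathfrak R,e^x)$ is o-minimal by~\cite{pfaffcl} and defines $W_s$ by Theorem~\ref{small}.

\begin{thebibliography}{10}

\bibitem{balser}
W.~Balser,
\emph{Formal power series and linear systems of meromorphic ordinary differential equations},
Universitext, Springer, New York, 2000.

\bibitem{barnes}
E.~W. Barnes,
\emph{The asymptotic expansion of integral functions of finite non-zero order},
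Proc. London Math. Soc. (2) \textbf{3} (1905), 273--295.

\bibitem{geocat}
L.~van den Dries and C.~Miller,
\emph{Geometric categories and o-minimal structures},
Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{multisummable}
L.~van den Dries and P.~Speissegger,
\emph{The field of reals with multisummable series and the exponential function},
Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

\bibitem{grv}
T.~W. Grimm, G.~Ravazzini and M.~van Vliet,
\emph{Taming non-analyticities of QFT observables},
arXiv:2407.08815.

\bibitem{lindelof}
E.~Lindel\"of,
\emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions},
Gauthier-Villars, Paris, 1905.

\bibitem{ms}
C.~Miller and P.~Speissegger,
\emph{Expansions of the real field by canonical products},
Canad. Math. Bull. \textbf{63} (2020), 506--521.
Numbering as in arXiv:1812.05547.

\bibitem{ps}
A.~Padgett and P.~Speissegger,
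\emph{Definability of complex functions in o-minimal structures},
arXiv:2506.15119.

\bibitem{pfaffcl}
P.~Speissegger,
\emph{The Pfaffian closure of an o-minimal structure},
J. Reine Angew. Math. \textbf{508} (1999), 189--211.

\bibitem{tougeron}
J.-C. Tougeron,
\emph{Sur les ensembles semi-analytiques avec conditions Gevrey au bord},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 173--208.

\end{thebibliography}

\end{document}
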